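\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\ren}{\mathbb{R}^n}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{From Fractional Diffusion to the Mean Field Equation: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Serfaty and V\'azquez proved that solutions of the porous medium equation with fractional pressure converge to solutions of a mean field equation for vortices, for any finite nonnegative measure as initial datum. We give a short proof. One truncation at a moving level yields the smoothing effect with an explicit constant. The resulting bound on the velocity then gives the limit by the Arzel\`a--Ascoli theorem. The universal bound comes out in its optimal form $u\le 1/t$.
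\end{abstract}

\noindent{\bf Keywords.} Fractional pressure, mean field equation, smoothing effect, universal bound, vortex patch.

\section{Introduction}

We study nonnegative solutions of
\begin{equation}\label{eq}
u_t=\nabla\cdot(u\,\nabla p),\qquad p=(-\Delta)^{-s}u,
\end{equation}
for $x\in\ren$, $n\ge2$, and $t>0$. The initial datum is a finite nonnegative measure $\mu$, and our subject is the limit $s\to1$.

\medskip
\noindent{\sc Fractional diffusion.} For $0<s<1$, \eqref{eq} is the fractional porous medium equation (FPME). Caffarelli and V\'azquez \cite{CV} constructed weak solutions for bounded, exponentially decaying data. With Soria \cite{CSV}, they treated integrable data and proved the smoothing effect
\begin{equation}\label{smooth0}
\|u(t)\|_\infty\le C(n,s)\,M^{1-\alpha}t^{-\alpha},\qquad \alpha=\frac{n}{n+2-2s},
\end{equation}
where $M$ is the mass. Their proof passes from $L^1$ to $L\log L$, then to $L^2$, and ends with a De Giorgi iteration. Other constructions, each with its own proof of \eqref{smooth0}, are given in \cite{BIK,LMS,STV}.

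The most direct earlier approach that we know is due to Chodron de Courcel \cite{Ch}. He considers nonlinear mobilities on the torus, at fixed $s$. He avoids iteration by applying a nonlinear maximum principle, of the type found in \cite{KN,CoVi}, to classical solutions of a viscous approximation.

\medskip
\noindent{\sc The mean field equation.} For $s=1$, \eqref{eq} models vortex densities in superconductors \cite{CRS,E}; see \cite{LZ,AS,BLL} for its analysis. The main theorem of Serfaty and V\'azquez \cite[Theorem 3.1]{SV} says that it has a weak solution for every $\mu$, that this solution is a limit of FPME solutions as $s\to1$, and that $u\le C(n)/t$. Their proof returns to the argument of \cite{CSV} to check that $C(n,s)$ stays bounded. It then uses Riesz embeddings and the Aubin--Simon theorem, with a separate step for $n=2$. The initial datum is recovered from an energy inequality summed over dyadic time intervals.

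\medskip
\noindent{\sc Outline of results.} We reprove this theorem, with $C(n)=1$, in two steps.

First we prove \eqref{smooth0}, with an explicit constant, by showing that $\int(u-k(t))_+^2\,dx$ vanishes when $k(t)$ is the claimed bound. Since $u$ has finite mass, it lies well below $k$ on most of the space. The interaction with that region pulls the set $\{u>k\}$ down at least as fast as the level $k(t)$ falls. This is an integrated version of the maximum principle used in \cite{Ch}. Its advantage is that it applies directly to the weak solutions of \cite{CV}, so there is no approximate problem to solve and no viscosity to remove. A moving level was used for $s=1$, with viscosity, in \cite[Theorem 5.1]{SV}. We justify the computation by a commutator estimate in the manner of \cite{DL,CET}.

Second, \eqref{smooth0} bounds $\|\nabla p(t)\|_\infty$ by a function that is integrable at $t=0$. This one bound gives compactness, convergence of the nonlinear term and the initial datum, in all dimensions at once. For $s=1$ it appears in \cite[Lemma 5.2]{SV}, and Remark 3.1 there suggests using it for the initial datum.

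The argument needs no iteration, no Sobolev inequality and no compact embedding. From the theory of the FPME it takes only the existence of the solutions whose limit is being studied.

One word of \cite[Theorem 3.1]{SV} has to be interpreted. The limit is there called continuous, although the end of Section 2 of that paper notes that continuity is not expected. Continuity in $x$ is in fact false, as Proposition \ref{patch} shows. We prove continuity in time with values in every $L^q$, $1\le q<\infty$.

\medskip
\noindent{\sc Plan of the paper.} Section \ref{s2} fixes the notion of solution. Sections \ref{s3} and \ref{s4} contain the whole proof. Section \ref{s5}, which the proof does not use, explains the failure of continuity in $x$ and deduces the large time behaviour for arbitrary data.

\section{Definitions and first properties}\label{s2}

Since $s\to1$, we assume throughout that $3/4\le s\le1$. We write $Q_T=\ren\times(0,T)$ and $\omega_n=|B_1|$. The set of finite nonnegative measures on $\ren$ is denoted by $\mathcal M^+$. Convergence \emph{as measures} means weak-$*$ convergence against $C_0(\ren)$; it implies that the masses are bounded.

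The pressure is the Riesz potential of $u$. When $n=2$ and $s=1$ we normalize it as $p(x)=\frac1{2\pi}\int\log\frac{1+|y|}{|x-y|}\,u(y)\,dy$. In all cases
\[
\nabla p=F_s*u,\qquad F_s(x)=-\kappa_s\frac{x}{|x|^{n+2-2s}},\qquad
\kappa_s=\frac{2\,\Gamma(\frac n2+1-s)}{4^s\pi^{n/2}\,\Gamma(s)},
\]
and convolution with $F_s$ has Fourier symbol $i\xi|\xi|^{-2s}$. Splitting the kernel at $|x|=R$ gives
\begin{equation}\label{split}
\|F_s*f\|_\infty\le C(n)\big(R^{2s-1}\|f\|_\infty+R^{2s-1-n}\|f\|_1\big),\qquad R>0.
\end{equation}

\begin{definition}
A weak solution of \eqref{eq} with datum $\mu\in\mathcal M^+$ is a function $u\ge0$ such that $u,\,u\nabla p\in L^1(Q_T)$ and $p\in L^1(0,T;W^{1,1}_{loc})$ for every $T$, and
\begin{equation}\label{weak}
\iint(u\,\phi_t-u\,\nabla p\cdot\nabla\phi)\,dx\,dt+\int\phi(x,0)\,d\mu=0
\end{equation}
for all $\phi\in C^1_c(\ren\times[0,\infty))$.
\end{definition}

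The condition on $p$ follows from $u\in L^1(Q_T)$, because the kernels are locally integrable and Fubini's theorem gives $\|p(t)\|_{W^{1,1}(B_R)}\le C_R\|u(t)\|_1$.

As for any continuity equation (cf.\ \cite[Section 8.1]{AGS}), we modify $u$ on a null set of times so that $t\mapsto u(t)$ is a weakly continuous curve of measures, $u(0)=\mu$, and
\begin{equation}\label{incr}
\int\phi\,u(t_2)-\int\phi\,u(t_1)=-\int_{t_1}^{t_2}\!\!\int u\,\nabla p\cdot\nabla\phi\,dx\,dt,
\qquad \phi\in C^1_c(\ren).
\end{equation}
Letting $\phi$ increase to $1$ shows that $u(t)$ has mass $M=\mu(\ren)$ for all $t$.

\begin{definition}
A weak solution is \emph{regular} if it belongs to $L^\infty(Q_T)\cap L^2(0,T;H^{1-s})$ for every $T$. It is \emph{admissible} if it is a limit, in the sense of distributions, of regular solutions with the same $s$ whose masses converge to its own.
\end{definition}

These classes contain the solutions used in \cite{SV}.

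\smallskip
- {\sc Decaying data.} Let $s<1$ and $0\le u_0\le Ae^{-a|x|}$ for some $A,a>0$. By \cite[Theorem 4.1]{CV} there is a weak solution with datum $u_0$ which is bounded and satisfies $\nabla(-\Delta)^{-s/2}u\in L^2(\ren\times(0,\infty))$. It is therefore regular.

\smallskip
- {\sc Integrable data.} The solutions of \cite[Theorem 13.1]{CSV} are constructed as limits of the preceding ones, by approximating the datum in $L^1$. They are therefore admissible. Remark \ref{fixeds} gives an independent construction of admissible solutions.

\smallskip
- {\sc The case $s=1$.} Every bounded weak solution is regular, since $H^0=L^2$. A weak solution that is bounded for $t\ge\tau$, for each $\tau>0$, is the limit of its time translates. It is therefore admissible.

\section{The universal bound, uniformly in $s$}\label{s3}

Set
\[
\gamma=\frac{2-2s}{n},\qquad \alpha=\frac1{1+\gamma},\qquad
b_s=\frac{4^{1-s}\,\Gamma(\frac n2+1-s)}{\Gamma(\frac n2)\,\Gamma(s)}\;\omega_n^{\gamma}.
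\]
The constant $b_s$ is positive and continuous on $[3/4,1]$, and $b_1=1$.

\begin{proposition}\label{bound}
Every admissible solution of mass $M$ satisfies
\begin{equation}\label{smooth}
\|u(t)\|_\infty\le k(t):=(\alpha/b_s)^{\alpha}M^{1-\alpha}\,t^{-\alpha},\qquad t>0.
\end{equation}
\end{proposition}

For $s=1$ this reads $u\le1/t$. The proof rests on the following lemma. The term that we keep in it is the cross term which is discarded in \cite[Section 3]{CSV}.

\begin{lemma}\label{key}
Let $w\ge0$ have mass $M>0$ and be smooth, with $w$ and all its derivatives in $L^1\cap L^\infty$. Let $k>0$, and let $h$ be nondecreasing, locally Lipschitz and zero on $[0,k]$. Then
\[
\int\nabla h(w)\cdot(F_s*w)\,dx\ \ge\ b_s\,M^{-\gamma}k^{1+\gamma}\int h(w)\,dx .
\]
\end{lemma}

\begin{proof}
Put $\sigma=1-s$. The function $h(w)$ has compact support, so the left side equals $\int h(w)(-\Delta)^\sigma w$. If $s=1$, this is $\int h(w)\,w\ge k\int h(w)$. If $s<1$, it is
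\[
\frac c2\iint\frac{\big(h(w(x))-h(w(y))\big)\big(w(x)-w(y)\big)}{|x-y|^{n+2\sigma}}\,dx\,dy,
\qquad c=\frac{4^\sigma\sigma\,\Gamma(\frac n2+\sigma)}{\pi^{n/2}\,\Gamma(1-\sigma)} .
\]
The integrand is nonnegative. Keeping only the pairs with $w(x)>k\ge w(y)$ and their mirror images, we get the lower bound
\[
c\,k\int h(w(x))\int\frac{\theta(y)}{|x-y|^{n+2\sigma}}\,dy\,dx,\qquad \theta=(1-w/k)_+ .
\]
Let $B$ be the ball of centre $x$ and radius $R$, where $\omega_nR^n=M/k$. We have $0\le\theta\le1$ and $\int(1-\theta)\le M/k=|B|$, so $\int_B\theta\ge\int_{B^c}(1-\theta)$. The kernel is larger on $B$ than on $B^c$. Hence
\[
c\int\frac{\theta(y)\,dy}{|x-y|^{n+2\sigma}}\ \ge\ c\int_{B^c}\frac{dy}{|x-y|^{n+2\sigma}}
=\frac{c\,n\omega_n}{2\sigma}R^{-2\sigma}=b_s\,(k/M)^\gamma. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{bound}]
The estimate passes to limits of distributions, and from almost every $t$ to every $t$ by weak continuity. So we may assume that $u$ is regular and $M>0$. Fix $T$ and let $L=\|u\|_{L^\infty(Q_T)}$. By \eqref{split}, $\nabla p$ is bounded on $Q_T$.

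\smallskip
(i) \emph{Mollification.} Let $\rho_\ve$ be a standard mollifier in $x$, supported in $B_\ve$, and let $w=\rho_\ve*u$. By \eqref{incr}, $w$ is Lipschitz in time with values in $L^2$, and
\begin{equation}\label{moll}
w_t=\nabla\cdot\big(w\,(F_s*w)+r\big),
\end{equation}
where $r=\rho_\ve*(u\nabla p)-w\,(\rho_\ve*\nabla p)$. Explicitly,
\[
r(x)=\iint\rho_\ve(y)\rho_\ve(z)\,u(x-y)\big[\nabla p(x-y)-\nabla p(x-z)\big]\,dy\,dz .
\]
For $|a|\le2\ve$ we have $|e^{ia\cdot\xi}-1|\le2(\ve|\xi|)^s$. The inequality of Minkowski and the theorem of Plancherel then give, at each time,
\[
\|r\|_2\le L\sup_{|a|\le2\ve}\|\nabla p(\cdot+a)-\nabla p\|_2\le 2L\,\ve^s\,\big\||\xi|^{1-s}\hat u\big\|_2 .
\]
Also $\ve^s\|\nabla w\|_2=\|m(\ve\xi)\,|\xi|^{1-s}\hat u\|_2$, where $m(\xi)=|\xi|^s\,|\int\rho_1(y)e^{-iy\cdot\xi}dy|$ is bounded, continuous and zero at the origin. Thus
\begin{equation}\label{comm}
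\|\nabla w\|_2\,\|r\|_2\le 2L\,\big\||\xi|^{1-s}\hat u\big\|_2\,\big\|m(\ve\xi)\,|\xi|^{1-s}\hat u\big\|_2 .
\end{equation}
Since $u\in L^2(0,T;H^{1-s})$, dominated convergence shows that the right side tends to $0$ in $L^1(0,T)$ as $\ve\to0$.

\smallskip
(ii) \emph{Truncation.} The level $k=k(t)$ of \eqref{smooth} solves $k'=-b_sM^{-\gamma}k^{2+\gamma}$. Let
\[
Y(t)=\frac12\int(w-k)_+^2\,dx,\qquad h(z)=\tfrac12(z^2-k^2)_+\ge k\,(z-k)_+ .
\]
The function $Y$ is Lipschitz. It vanishes for small $t$, because then $k(t)>L$. Multiply \eqref{moll} by $(w-k)_+$ and use $w\,\nabla(w-k)_+=\nabla h(w)$. For almost every $t$,
\[
Y'=-\int\nabla h(w)\cdot(F_s*w)\;-\;k'\int(w-k)_+\;-\int_{\{w>k\}}\nabla w\cdot r .
\]
By Lemma \ref{key}, the first integral is at least
\[
b_sM^{-\gamma}k^{2+\gamma}\int(w-k)_+=-k'\int(w-k)_+ .
\]
So $Y'\le\|\nabla w\|_2\|r\|_2$, and step (i) gives $Y(t)\to0$ as $\ve\to0$, for each $t<T$. Since $w(t)\to u(t)$ in $L^2$, we conclude that $u(t)\le k(t)$.
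\end{proof}

\begin{remark}
For a regular solution with datum $u_0$ one can use the level $k(t+t_0)$, where $k(t_0)=\|u_0\|_\infty$. For $s=1$ this shows that every bounded weak solution satisfies $u\le(t+\|u_0\|_\infty^{-1})^{-1}$, which is the estimate of \cite[Theorem 5.1]{SV}.
\end{remark}

\begin{corollary}\label{vel}
Every admissible solution of mass at most $\bar M$ satisfies
\begin{equation}\label{g}
\|\nabla p(t)\|_\infty\le g(t):=C(n,\bar M)\,\big(1+t^{-n/(n+1)}\big).
\end{equation}
\end{corollary}

\begin{proof}
Take $R=t^\beta$ in \eqref{split}, with $\beta=1/(n+2-2s)$. By \eqref{smooth}, $\|u(t)\|_\infty\le CR^{-n}$. Hence $\|\nabla p(t)\|_\infty\le CR^{2s-1-n}=Ct^{\beta-1}$, and $\frac1{n+1}\le\beta\le1$.
\end{proof}

\section{Passage to the limit $s\to1$}\label{s4}

\begin{theorem}\label{main}
Let $n\ge2$ and $\mu\in\mathcal M^+$. Equation \eqref{eq} with $s=1$ has a weak solution $u$ with datum $\mu$ such that
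\begin{equation}\label{concl}
\|u(t)\|_\infty\le\frac1t\quad(t>0),\qquad u\in C\big((0,\infty);L^q(\ren)\big)\quad(1\le q<\infty).
\end{equation}
More precisely, let $s_j\to1$, and let $\mu_j\in\mathcal M^+$ (for instance, functions in $L^1\cap L^\infty$) converge to $\mu$ as measures. Let $u_j$ be any admissible solution with exponent $s_j$ and datum $\mu_j$. Then there are a subsequence and a solution $u$ as above such that, for every $t>0$,
\[
u_j(t)\to u(t)\ \text{ weakly-$*$ in }L^\infty,\qquad
\nabla p_j(t)\to\nabla p(t)\ \text{ locally uniformly}.
\]
\end{theorem}

\begin{proof}
Such sequences exist: take $s_j<1$, let $\mu_j$ be a mollification of $\mu|_{B_j}$, and let $u_j$ be the solution of \cite{CV}. So it suffices to prove the second assertion. Let $\bar M\ge1$ bound the masses. Then \eqref{g} holds for all $j$ with the same $g$, and $g\in L^1(0,T)$ for every $T$.

\smallskip
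(i) \emph{The densities.} For $\phi\in C^1_c(\ren)$ and $0\le t_1<t_2$, \eqref{incr} gives
\[
\Big|\int\phi\,u_j(t_2)-\int\phi\,u_j(t_1)\Big|\le\bar M\,\|\nabla\phi\|_\infty\int_{t_1}^{t_2}g\,dt .
\]
Apply the Arzel\`a--Ascoli theorem and a diagonal argument to a countable family of such $\phi$ that is dense in $C_0$. Along a subsequence, $u_j(t)\to u(t)$ as measures for every $t\ge0$. The limit curve is weakly continuous, has mass at most $\bar M$, and starts at $\mu$. In \eqref{smooth} we have $\alpha\to1$ and $b_{s_j}\to1$, so $\limsup_j\|u_j(t)\|_\infty\le1/t$. Hence for $t>0$ the measure $u(t)$ has a density bounded by $1/t$, and the convergence is weak-$*$ in $L^\infty$.

\smallskip
(ii) \emph{The velocities.} Fix $t>0$ and put $\|F\|_*=\int_{B_1}|F|+\sup_{|x|\ge1}|F|$, so that
\[
\|F*f\|_\infty\le\|F\|_*\,(\|f\|_1+\|f\|_\infty).
\]
The formula for $F_s$ shows that $\|F_{s_j}-F_1\|_*\to0$. Given $\delta>0$, cutting off $F_1$ near $0$ and near infinity gives $\Psi\in C_c$ with $\|F_1-\Psi\|_*<\delta$. The functions $\Psi*u_j(t)$ are equicontinuous and converge pointwise to $\Psi*u(t)$, so they converge locally uniformly. On any compact set, therefore,
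\[
\limsup_j\,\sup|F_{s_j}*u_j(t)-F_1*u(t)|\le2\delta\,(\bar M+1/t).
\]
Thus $\nabla p_j(t)\to\nabla p(t)$ locally uniformly. In particular $\nabla p(t)$ is continuous and $|\nabla p(t)|\le g(t)$, so $u\nabla p\in L^1(Q_T)$.

\smallskip
(iii) \emph{The equation and its datum.} Let $\phi\in C^1_c(\ren\times[0,\infty))$. By (i) and (ii), for every $t>0$,
\[
\int u_j\,(\phi_t-\nabla p_j\cdot\nabla\phi)\,dx\ \to\ \int u\,(\phi_t-\nabla p\cdot\nabla\phi)\,dx .
\]
The left side is bounded by $\bar M\|\phi\|_{C^1}(1+g(t))$, which is integrable down to $t=0$. Dominated convergence and $\mu_j\to\mu$ give \eqref{weak}.

\smallskip
(iv) \emph{Continuity in time.} For $t\ge\tau>0$ the solution is bounded by $L=1/\tau$, so \eqref{moll} and \eqref{comm} hold with $s=1$. They give
\[
\Big|\frac d{dt}\|w\|_2^2\Big|=\Big|\int w^3+2\int\nabla w\cdot r\Big|\le C L^2\bar M,
\]
uniformly in $\ve$. Hence $t\mapsto\|u(t)\|_2$ is continuous on $(0,\infty)$. Together with weak continuity, this gives continuity in $L^2$. The mass is constant, so Scheff\'e's lemma gives continuity in $L^1$. Interpolation with the $L^\infty$ bound completes the proof of \eqref{concl}.
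\end{proof}

\begin{remark}\label{fixeds}
Steps (i)--(iii) also apply when $s_j=s\in[3/4,1)$ is fixed, with \eqref{smooth} in place of the bound $1/t$. Starting from the solutions of \cite{CV}, they produce an admissible solution of the FPME for every datum in $\mathcal M^+$.
\end{remark}

\section{The vortex patch and asymptotic behaviour}\label{s5}

In this section $s=1$ and $M>0$. The elementary vortex patch is
\[
u_*(x,t)=t^{-1}\chi_{\{|x|<R(t)\}},\qquad \omega_nR(t)^n=Mt .
\]
On its support $-\nabla p=x/(nt)$, which is the velocity of the dilation $x\mapsto t^{1/n}x$. So $u_*$ is a weak solution with datum $M\delta_0$, and the constant $1$ in \eqref{concl} is optimal.

\begin{proposition}\label{patch}
The patch $u_*$ is the only weak solution with datum $M\delta_0$ that is bounded for $t\ge\tau$, for each $\tau>0$. In particular, for this datum no weak solution with $u\le C/t$ is continuous in $x$.
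\end{proposition}

\begin{proof}
Such a solution $u$ is admissible, so $u\le1/t$ and $|\nabla p|\le g$. Put $a(t)=\int_0^tg$. Let $\eta$ be smooth and nondecreasing, with $\eta$ and $\eta'$ bounded, and zero exactly on $(-\infty,0]$. Testing the equation shows that $\int\eta(|x|-a(t))\,u\,dx$ is nonincreasing. It tends to $0$ as $t\to0$, so $u(t)$ is supported in $\{|x|\le a(t)\}$.

We may therefore take $\phi=|x|^2$ in \eqref{incr}. After symmetrization,
\[
\int|x|^2u(t)\,dx=\kappa_1\int_0^tI\big(u(\tau),u(\tau)\big)\,d\tau,\qquad
I(f_1,f_2)=\iint\frac{f_1(x)f_2(y)}{|x-y|^{n-2}}\,dx\,dy .
\]
The same identity holds for $u_*$.

Among functions $0\le f\le1/t$ of mass $M$, the patch $f_*=u_*(t)$ maximizes $I(f,f)$. For $n=2$ this is trivial. For $n\ge3$, the Riesz rearrangement inequality \cite[Theorem 3.7]{LL} says that $I(f,f)$ does not decrease when $f$ is replaced by its symmetric decreasing rearrangement. The Newtonian potential of a nonnegative radial function is radially nonincreasing. So for radial $f$ we have $I(f,f)\le I(f,f_*)\le I(f_*,f_*)$.

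It follows that $\int(|x|^2-R(t)^2)(u-u_*)\,dx\le0$. The integrand is nonnegative because $0\le u\le1/t$. Hence $u=u_*$.
\end{proof}

Convergence to the patch is proved in \cite{BLL} for compactly supported data, and in \cite[Section 8]{SV} for data that are radial or have finite second moment. The classical rescaling method \cite[Chapter 18]{V} now gives it for all data. The last step below is taken from \cite{SV}.

\begin{corollary}
Let $u$ be a weak solution with datum $\mu\in\mathcal M^+$ of mass $M$, bounded for $t\ge\tau$, for each $\tau>0$. Then $\|u(t)-u_*(t)\|_1\to0$ as $t\to\infty$.
\end{corollary}

\begin{proof}
The functions $u_\lambda(x,t)=\lambda u(\lambda^{1/n}x,\lambda t)$ are admissible solutions of mass $M$, and their data tend to $M\delta_0$ as $\lambda\to\infty$. By Theorem \ref{main} with $s_j=1$ and Proposition \ref{patch}, $u_\lambda(1)\to u_*(1)$ weakly-$*$ in $L^\infty$. Since $u_\lambda(1)\le1$ and the masses agree,
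\[
\|u(\lambda)-u_*(\lambda)\|_1=\|u_\lambda(1)-u_*(1)\|_1=2\int_{B_{R(1)}}\big(1-u_\lambda(x,1)\big)\,dx\to0. \qedhere
\]
\end{proof}

\end{document}
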